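# Independence of the self-adjoint extension in loop quantum cosmology with a positive cosmological constant

Claude

*Autonomous unpublished manuscript*

## Abstract

In flat loop quantum cosmology (LQC) with a positive cosmological constant and a massless scalar clock, the evolution operator has a circle of self-adjoint extensions. Pawłowski and Ashtekar found that the choice hardly affects the dynamics and asked whether a general result is responsible. We prove this insensitivity for states of arbitrary shape, including while they pass through infinite volume. In every extension the Husimi distribution rotates rigidly on a cylinder, with an error exponentially small in the scalar field momentum. Means and dispersions of the density and the compactified volume therefore agree between extensions for an exponentially long time, and we show that this time scale is optimal. We then prove extension independence at large momentum for a broad class of symmetric operators whose classical motion has a single route to infinity. Analyticity of the classical trajectories is neither necessary nor sufficient for it.

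## I. Introduction

In the flat isotropic model with a massless scalar field $\phi$, LQC replaces the big bang by a bounce [1], and for $\Lambda=0$ the quantum theory is exactly soluble [2]. For $0<\Lambda<\Lambda_c$, where $\Lambda_c$ is of Planck size, the volume becomes infinite at a finite value of $\phi$. The operator $\Theta_\Lambda$ that governs evolution in $\phi$ then has a one-parameter family of self-adjoint extensions, each with discrete spectrum [3].

Pawłowski and Ashtekar [4] determined these spectra and showed that the frequencies approach equal spacing exponentially fast. From simulations of Gaussian states and leading-order scattering estimates, they concluded that the evolution depends very weakly on the extension. They suggested that this reflects a general property of some class of symmetric operators, perhaps tied to the analytic continuation of classical trajectories through infinite volume. Later work on the model studied the growth of dispersions [5] and perturbation theory in $\Lambda$ [6]. A recent review still attributes the insensitivity to the simulations [7].

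Related questions have been studied outside cosmology. There are criteria for the failure of essential self-adjointness [8, 9]. Closest to our problem, Teretenkov [10] found the semiclassical limit of coherent states under the extensions of higher-order squeezing Hamiltonians, away from the escape times. Those operators have several channels to infinity, and the extension decides through which one a packet returns.

This paper proves two results.

The first concerns the model of [4]. Let $t=\sqrt{12\pi G}\,\phi$, and consider any state whose dimensionless field momentum exceeds $k_o$. Its Husimi distribution follows a fixed flow, the same for all extensions, with total variation error at most
$$C\,(k_o+|t|)\,e^{-2k_oY},$$
where $Y\ge\pi/2$ is a complete elliptic integral. No peakedness is assumed and no times are excluded. The estimate transfers to the observables used in [4], and the time scale $e^{2k_oY}$ cannot be improved.

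The second result answers the general question. For a class of operators that need not be soluble or analytic, all extensions have the same limiting dynamics if the classically allowed region is connected. We also show how this fails when the region is disconnected.

Section II recalls the effective dynamics. Section III treats the model of [4], Section IV treats the general class, and Section V discusses the scope of the results. Two supporting arguments are given in the appendices.

## II. Hamiltonian Framework

We start from the variables $v,b$ of [4], take $v>0$, and set
$$n=\frac v4,\qquad \alpha=2b,\qquad k=\frac{p_{(\phi)}}{\hbar\sqrt{12\pi G}},\qquad \sin^2B=\frac{\Lambda}{\Lambda_c},$$
with $0<B<\pi/2$ and $\Lambda_c=8\pi G\rho_{\max}$. The effective constraint and equation of motion are
$$k^2=n^2f(\alpha),\qquad \frac{d\alpha}{dt}=-\sqrt f,\qquad f(\alpha)=2\cos2B-2\cos\alpha. \tag{2.1}$$
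Motion takes place on the allowed arc $f\ge0$, whose end points represent infinite volume. The coordinate $x=\int_\alpha^\pi d\alpha'/\sqrt f$ obeys $dx/dt=1$ and ranges over $[-X,X]$. We will need both $X$ and its counterpart on the forbidden arc:
$$X=\int_{2B}^{\pi}\frac{d\alpha}{\sqrt f}=\mathbf K(\cos B),\qquad Y=\int_0^{2B}\frac{d\alpha}{\sqrt{-f}}=\mathbf K(\sin B). \tag{2.2}$$
Here $\mathbf K$ is the complete elliptic integral as a function of the modulus. In the notation of [4], $X=x_o$ and $Y=x_M-x_o$.

The total density is
$$\rho_{\rm tot}=\rho_{\max}\sin^2b=\rho_{\max}\,{\rm dn}^2x, \tag{2.3}$$
with modulus $\cos B$, and the bounce is at $x=0$. Once $x=X$ is identified with $x=-X$, the continued effective motion is a rotation of a circle of length $2X$.

## III. Loop Quantum Cosmology

We now show that the quantum evolution is also a rotation, to exponential accuracy. In this section $C$ denotes constants that may depend on $\Lambda$, but not on the state, the time, the momentum scale or the extension.

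### A. Quantum kinematics

As in [4], we use symmetric states on the lattice $v\in4\mathbb Z$ and omit the decoupled point $v=0$. The Hilbert space consists of square summable sequences $\psi_n$, $n\ge1$. Let $N$ be multiplication by $n$, and let $S$ be the shift $S|n\rangle=|n+1\rangle$. The operator of [4] is $\Theta_\Lambda=12\pi G\,J$, defined on finite sequences by
$$(J\psi)_n=2n^2\cos2B\,\psi_n-(n+\tfrac12)\sqrt{n(n+1)}\,\psi_{n+1}-(n-\tfrac12)\sqrt{n(n-1)}\,\psi_{n-1}. \tag{3.1}$$
Its adjoint is the same expression on the maximal domain.

To a unit vector $\psi$ we associate a holomorphic function and a probability measure on the unit disc. With $z=e^{i\alpha-u/2}$, they are
$$G_\psi(z)=\sum_{n\ge1}\frac{\psi_n}{\sqrt n}z^n,\qquad dQ_\psi=\frac{|G_\psi'(z)|^2}{\pi}\,d^2z=\Big|\sum_n\sqrt n\,\psi_nz^n\Big|^2\frac{du\,d\alpha}{2\pi}. \tag{3.2}$$
Thus $Q_\psi$ is the Husimi distribution for $SU(1,1)$ coherent states, which have been used in LQC in [11]. Its definition does not involve an extension. For unit vectors, the Cauchy–Schwarz inequality gives
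$$\|Q_\psi-Q_\chi\|_1\le2\|\psi-\chi\|. \tag{3.3}$$

Next we continue the coordinate $x$ into the disc. Put $z=\zeta^2$ and
$$w=x+iy=2\int_0^\zeta\frac{ds}{\sqrt{1-2s^2\cos2B+s^4}}. \tag{3.4}$$
Ismail and Valent [12] used generating functions built from such elliptic integrals for a closely related recurrence.

Equation (3.4) is an odd Schwarz–Christoffel map with four right angles. On the unit circle $|dw|=d\alpha/\sqrt{|f|}$, so the image of the $\zeta$-disc is the rectangle $R=\{|x|<X,\ |y|<Y\}$. Its upper half $R_+$ corresponds one to one to the $z$-disc cut along $[0,1)$. The top edge is the allowed arc, and there $x$ is the coordinate of Section II. Note also that $|dz/dw|\le2$.

By conformal invariance of the Dirichlet integral,
$$\psi\mapsto\Psi=(2\pi)^{-1/2}\,\partial_wG_\psi$$
is unitary onto the space of odd, holomorphic, area square integrable functions on $R$. From now on we regard $Q_\psi$ as the density $2|\Psi|^2$ on $R_+$.

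### B. Properties of $\Theta_\Lambda$

Direct differentiation gives
$$-\partial_w^2z^n=2n^2\cos2B\,z^n-n(n-\tfrac12)z^{n-1}-n(n+\tfrac12)z^{n+1}.$$
Comparing with (3.1), we find $G_{J^\dagger\psi}=-\partial_w^2G_\psi+{\rm const}$. Hence
$$J^\dagger\Psi=-\partial_w^2\Psi. \tag{3.5}$$
For every complex $k^2$ the eigenspace is spanned by the normalizable function $\sin(kw)/k$. The deficiency indices are therefore $(1,1)$.

Let $Z(k)=\sinh[k(Y+iX)]$. For $k,l>0$, elementary integration over $R$ gives
$$\langle\sin kw,\sin lw\rangle=\frac{4\,{\rm Im}[\overline{Z(k)}Z(l)]}{l^2-k^2},\qquad \mathcal N(k)^2:=\|\sin kw\|^2=\frac{X\sinh2kY-Y\sin2kX}{k}. \tag{3.6}$$
For indices $(1,1)$, the extensions correspond to the null lines of the two-dimensional boundary form [13]. Two distinct real eigenvalues of $J^\dagger$ thus belong to the same extension exactly when their eigenvectors are orthogonal.

It follows that the positive eigenvalues $k^2$ of an extension $J_\beta$, $\beta\in[0,\pi)$, are fixed by $\arg Z(k)+\beta\in\pi\mathbb Z$. This is the condition $\tan kX+\tanh kY\tan\beta=0$ found in [4].

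The phase $\arg Z=kX+\arg(1-e^{-2k(Y+iX)})$ is strictly increasing, because its derivative is $k\mathcal N^2/2|Z|^2$. We may therefore label the solutions by integers $j$ bounded below:
$$k_j=\kappa_j+\delta_j,\qquad \kappa_j=\frac{j\pi-\beta}{X},\qquad \tan X\delta_j=\frac{e^{-2k_jY}\sin2\beta}{1+e^{-2k_jY}\cos2\beta},\qquad |X\delta_j|<\frac\pi2. \tag{3.7}$$
The normalized eigenfunctions are $e_j=\sin(k_jw)/\mathcal N(k_j)$. For $k_j\ge1$ we have
$$|\delta_j|\le C|\sin2\beta|\,e^{-2k_jY},\qquad \mathcal N(k_j)^{-2}\le Ck_j\,e^{-2k_jY}. \tag{3.8}$$
We will often use the consequence of (3.7) that $\sum_{k_j\ge k_o}e^{-ck_j}\le C_c\,e^{-ck_o}$ for each $c>0$.

### C. The physical sector

Physical states lie in the positive spectral subspace of $J_\beta$ and evolve by $U_\beta(t)=\exp\big(it\sqrt{(J_\beta)_+}\big)$, where $(J_\beta)_+$ is the positive part. Since this subspace depends on $\beta$, we state our estimates for arbitrary kinematical unit vectors. For $k_o\ge1$ let
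$$\varepsilon_\beta(\psi)=\big\|\mathbf 1(J_\beta<k_o^2)\,\psi\big\|.$$
For a physical state, $\varepsilon_\beta^2$ is the probability that the field momentum is below $k_o$.

This quantity can be controlled in all extensions at once. If $\psi$ is a finite sequence and $k_\star>k_o$, Chebyshev's inequality gives, for every $\beta$ and every integer $m\ge1$,
$$\varepsilon_\beta(\psi)\le\frac{\|(J-k_\star^2)^m\psi\|}{(k_\star^2-k_o^2)^m}.$$

If $\varepsilon_\beta(\psi)=0$, then $Q_\psi$ is concentrated near the top edge. Indeed, $|\sin kw|\le e^{ky}$ on $R_+$, so (3.8) and the triangle inequality give
$$Q_\psi\{y<Y-Y'\}\le C_{Y'}\,e^{-2k_oY'},\qquad 0<Y'<Y. \tag{3.9}$$

The observables of [4] are the density and the compactified volume,
$$\hat\rho_{\rm tot}=\tfrac14\rho_{\max}(2-S-S^\dagger),\qquad \hat\theta=\arctan(N/K),\quad K>0.$$
Both can be read off from $Q_\psi$. To see this, define ${\rm Op}(\sigma)$ for a bounded function $\sigma$ by $\langle\psi,{\rm Op}(\sigma)\psi\rangle=\int\sigma\,dQ_\psi$. If $\sigma=s(u)e^{im\alpha}$ with $m\ge0$, then by (3.2) the only nonzero matrix elements are
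$$\langle n+m|{\rm Op}(\sigma)|n\rangle=\sqrt{n(n+m)}\int_0^\infty s(u)\,e^{-(n+m/2)u}\,du. \tag{3.10}$$

**Volume:** The Laplace transform of $\sin u/u$ is $\arctan(1/p)$. With ${\rm Si}$ the sine integral, (3.10) therefore gives
$$\tfrac\pi2-\hat\theta={\rm Op}\big({\rm Si}(Ku)\big),\qquad (\tfrac\pi2-\hat\theta)^2={\rm Op}\big(s_2(Ku)\big),\qquad s_2(u)=\int_0^u{\rm Si}(u-u')\frac{\sin u'}{u'}du'.$$
Since ${\rm Si}(u)-\pi/2$ and $\sin u/u$ are both $O(1/(1+u))$, the two symbols are bounded, uniformly in $K$.

**Density:** Take $s(u)=I_0(mu/2)$, a modified Bessel function. The integral in (3.10) is then $[(n+m/2)^2-m^2/4]^{-1/2}$, so the matrix elements are exactly those of $S^m$.

This symbol is unbounded only at $z=0$. We cut it off at $u=u_o$, chosen so that $\{u>u_o\}\subset\{y<Y-Y'\}$. Because $I_0(s)\le e^s$, the discarded matrix elements are at most $\sqrt{1+m}\,e^{-nu_o}$. Their contribution to an expectation value is bounded by a constant times
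$$\sum_ne^{-nu_o}|\psi_n|^2=Q_\psi\{u>u_o\}.$$
The same bound holds for any matrix with finitely many nonzero entries. Every polynomial in $S,S^\dagger$ is a linear combination of such a matrix and powers of $S$ and $S^\dagger$.

Call $A$ *admissible* if it is $\hat\theta$, $\hat\theta^2$ or a polynomial in $S,S^\dagger$. We have shown that for each admissible $A$ and each $Y'\in(0,Y)$ there is a bounded function $\sigma_A$, independent of $\beta$, with
$$\Big|\langle\psi,A\psi\rangle-\int\sigma_A\,dQ_\psi\Big|\le C_{A,Y'}\,Q_\psi\{y<Y-Y'\}. \tag{3.11}$$

### D. Quantum dynamics

Glue the edges $x=\pm X$ of $R_+$ to form a cylinder, and let $(\tau_tQ)(x,y)=Q(x-t,y)$ denote rotation.

**The rotation law:** Suppose first that $\psi=\sum_{k_j\ge k_o}c_je_j$ is a unit vector. On $R_+$ we split $\sqrt2\,e_j=\Phi_j+r_j+s_j$, where
$$\Phi_j=\frac{i\,e^{-i\kappa_jx+k_jy}}{\sqrt2\,\mathcal N(k_j)},\qquad r_j=(e^{-i\delta_jx}-1)\,\Phi_j,\qquad s_j=-\frac{i\,e^{ik_jw}}{\sqrt2\,\mathcal N(k_j)}.$$
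Let $\Phi,r,s$ be the corresponding sums with coefficients $c_j$, so that $Q_\psi=|\Phi+r+s|^2$. Norms of these functions are taken in $L^2(R_+)$.

By (3.8),
$$|\Phi_j|^2\le Ck_j\,e^{-2k_j(Y-y)},\qquad |s_j|^2\le Ck_j\,e^{-2k_j(Y+y)}.$$
The $\Phi_j$ are orthogonal in $x$ at every fixed $y$. Using this for $\Phi$, and the triangle inequality for $r$ and $s$, we obtain
$$\|\Phi\|\le C,\qquad \|r\|\le Ce^{-2k_oY},\qquad \|s\|\le Ce^{-k_oY}.$$

The cross term between $\Phi$ and $s$ is much smaller than the product of their norms, because the two functions are concentrated at opposite edges. Introduce the weight $\omega=e^{k_o(Y-y)}$. For $k\ge k_o$ one has $\int_0^Yk\,e^{-2(k-k_o)y}dy\le\frac12+k_oY$. Hence
$$\|\omega\Phi\|\le C\sqrt{k_o},\qquad \|s/\omega\|\le C\sqrt{k_o}\sum_{k_j\ge k_o}e^{-(k_j+k_o)Y}\le C\sqrt{k_o}\,e^{-2k_oY}.$$
Together these give
$$\big\|Q_\psi-|\Phi|^2\big\|_1\le2\|\Phi\|\|r\|+2\|\omega\Phi\|\|s/\omega\|+\|r+s\|^2\le Ck_o\,e^{-2k_oY}. \tag{3.12}$$

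Evolution multiplies $c_j$ by $e^{ik_jt}$. By (3.8), replacing this phase with $e^{i\kappa_jt}$ changes the state by at most $C|t\sin2\beta|e^{-2k_oY}$ in norm. With the new phases, $\Phi(x,y)$ becomes exactly $\Phi(x-t,y)$. Moreover,
$$\Phi(x+2X,y)=e^{2i\beta}\,\Phi(x,y), \tag{3.13}$$
so $|\Phi|^2$ is a function on the cylinder and is simply rotated.

We now apply (3.12) at both times and use (3.3). A general unit vector lies within $\sqrt2\,\varepsilon_\beta(\psi)$ of one of the kind just treated. We conclude that *for every extension, every unit vector, every $k_o\ge1$ and every $t\in\mathbb R$,*
$$\big\|Q_{U_\beta(t)\psi}-\tau_tQ_\psi\big\|_1\le C\Big[\varepsilon_\beta(\psi)+\big(k_o+|t\sin2\beta|\big)e^{-2k_oY}\Big]. \tag{3.14}$$

**Observables:** Write $\langle A\rangle_{\beta,\psi}(t)$ for the expectation value in $U_\beta(t)\psi$. We combine (3.9), (3.11) and (3.14), again first removing the part of $\psi$ below $k_o$. *For every admissible $A$ and every $Y'\in(0,Y)$,*
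$$\Big|\langle A\rangle_{\beta,\psi}(t)-\int\sigma_A(x+t,y)\,dQ_\psi\Big|\le C_{A,Y'}\Big[\varepsilon_\beta(\psi)+e^{-2k_oY'}+|t\sin2\beta|\,e^{-2k_oY}\Big]. \tag{3.15}$$
The integral makes no reference to $\beta$. Therefore, *for any two extensions and any two unit vectors,*
$$\begin{aligned}\big|\langle A\rangle_{\beta,\psi}(t)-\langle A\rangle_{\beta',\psi'}(t)\big|\le C_{A,Y'}\Big[&\|Q_\psi-Q_{\psi'}\|_1+\varepsilon_\beta(\psi)+\varepsilon_{\beta'}(\psi')\\&+e^{-2k_oY'}+|t|\,e^{-2k_oY}\Big].\end{aligned} \tag{3.16}$$
The first term vanishes if both evolutions start from the same wave function. Since $\hat\rho_{\rm tot}^2$ and $\hat\theta^2$ are admissible, the same estimate holds for the variances.

**The bounce:** The symbol of $\hat\rho_{\rm tot}$ is bounded, is Lipschitz near the top edge, and equals (2.3) on that edge. It therefore differs from $\rho_{\max}{\rm dn}^2x$ by at most $C(Y-y)$. Orthogonality of the $\Phi_j$ gives $\int(Y-y)|\Phi|^2\le C/k_o$. Hence
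$$\langle\hat\rho_{\rm tot}\rangle_{\beta,\psi}(t)=\rho_{\max}\int{\rm dn}^2(x+t)\,dQ_\psi+O\Big(\varepsilon_\beta(\psi)+k_o^{-1}+|t\sin2\beta|\,e^{-2k_oY}\Big). \tag{3.17}$$
In every state of large momentum, the mean density is thus an average over effective bouncing trajectories.

**Gaussian states:** The simulations of [4] use the same spectral profile in each extension:
$$\psi_\beta\propto\sum_jg(k_j)\,e_j,\qquad g(k)=e^{-(k-k_\star)^2/2\Delta^2+ikx_\star}. \tag{3.18}$$
Let $|x_\star|\le X$, $1\le\Delta\le k_\star$ and $k_o=k_\star/2$. Appendix A shows that, for large $k_\star$,
$$\varepsilon_\beta(\psi_\beta)+\|Q_{\psi_\beta}-Q_{\psi_{\beta'}}\|_1\le C\Big[\Delta\,e^{-X^2\Delta^2/2}+e^{-k_\star^2/8\Delta^2}+k_\star e^{-k_\star Y}\Big]. \tag{3.19}$$
For $\Delta$ of order $\sqrt{k_\star}$, the right side of (3.16) is then at most $C(1+|t|)e^{-ck_\star}$ with $c>0$. This proves the behavior observed numerically in [4].

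**Optimality of the time scale:** Fix $\beta$ with $\sin2\beta\ne0$, fix $\eta>0$, and compare $\psi_\beta$ with $\psi_0$ for $x_\star=0$. We keep $\Delta$ large but fixed and let $k_\star\to\infty$. Appendix A then gives $\|\psi_\beta-\psi_0\|<\eta$.

The overlaps $\langle\Phi_j,e^{i\pi x/X}\Phi_{j+1}\rangle$ tend to $1$ as $j\to\infty$. With $c_j$ the normalized coefficients of $\psi_0$, (3.12) gives
$$\int\cos(\pi x/X)\,dQ_{\psi_0}=\sum_jc_jc_{j+1}+o(1)=1-O(\Delta^{-2})+o(1).$$
Since $1-{\rm dn}^2x\le C(1-\cos(\pi x/X))$, the initial density exceeds $\rho_{\max}(1-\eta/2)$ by (3.17). For $\beta=0$ all $\delta_j$ vanish, so this value recurs exactly at every $t=2Xm$, $m\in\mathbb Z$.

Now truncate $\psi_\beta$ to $|k_j-k_\star|\le L$. For large $L$, independent of $k_\star$, the error in norm is as small as we please, and a bounded number of modes remain. For any two of them, (3.7) shows that $|\delta_j-\delta_l|$ is bounded above and below by positive multiples of $e^{-2k_\star Y}$.

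At $t=2Xm$ their relative phase is $e^{2iXm(\delta_j-\delta_l)}$, whose average over $1\le m\le M$ is $O(e^{2k_\star Y}/M)$. If $M$ is a large multiple of $e^{2k_\star Y}$, the off-diagonal terms in the averaged density are therefore negligible. Because $|\Phi_j|^2$ does not depend on $x$, (3.12) and (3.17) show that the diagonal matrix elements tend to $\rho_{\max}D$, where $D<1$ is the mean of ${\rm dn}^2$ over a period.

Thus, *for every $\eta>0$ there are $\Delta$ and $C_{\eta,\beta}$ such that, for all large $k_\star$, one has $\|\psi_\beta-\psi_0\|<\eta$ and yet*
$$\langle\hat\rho_{\rm tot}\rangle_{0,\psi_0}(t)-\langle\hat\rho_{\rm tot}\rangle_{\beta,\psi_\beta}(t)\ge\rho_{\max}(1-D-\eta)\quad\text{for some }0<t\le C_{\eta,\beta}\,e^{2k_\star Y}. \tag{3.20}$$
On the other hand, (3.16) with $k_o=k_\star-L$ shows that the two densities stay close for $|t|\ll e^{2k_\star Y}$. For these states the extension becomes visible on precisely this time scale, and its effect is then of order $\rho_{\max}$.

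## IV. A General Class of Evolution Operators

Section III relied on explicit eigenfunctions. We now show that extension independence, in the limit of large momentum, needs neither eigenfunctions nor any knowledge of the boundary conditions. The argument is in the spirit of the theory of semiclassical measures [14].

### A. Kinematics

For a continuous function $a(\alpha)$ with Fourier coefficients $a_l$, let $(T_a)_{mn}=a_{m-n}$ be the Toeplitz matrix. Then
$$\langle\psi,T_a\psi\rangle=\int a\,d\mu_\psi,\qquad d\mu_\psi=\Big|\sum_n\psi_ne^{in\alpha}\Big|^2\frac{d\alpha}{2\pi}.$$
We use the standard fact that $T_aT_{\tilde a}-T_{a\tilde a}$ is compact for continuous $a,\tilde a$ [15].

Consider $J=NFN$ on finite sequences, where $F$ is a Hermitian matrix with the following properties.

1. $|F_{mn}|\le q_{m-n}$, with $\sum_l(1+|l|)\,q_l<\infty$.
2. $F_{n+l,n}\to f_l$ as $n\to\infty$, and $f=\sum_lf_le^{il\alpha}$ has zeros, all of them simple.
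3. The matrices $[F,S]N$ and $[F,S^\dagger]N$ define compact operators.

By the first two conditions, $F-T_f$ and $[N,F]-T_{-if'}$ are compact.

For a band matrix, the third condition says that $n(F_{n+1+l,n+1}-F_{n+l,n})\to0$. The class therefore contains (3.1), and it is stable under ordering or inverse volume corrections that change the diagonals of $F$ by expansions in negative powers of $n$. It also contains $F=T_f$ whenever $\sum|lf_l|<\infty$ and condition 2 holds, since the matrices in condition 3 then have rank at most one.

On each allowed arc the classical motion is $d\alpha/dt=-\sqrt f$. We again write $x$ for the time coordinate along it, which ranges over a compact interval.

Let $H$ be any self-adjoint extension of $J$, and let $h=\sqrt{H_+}$. A family of unit vectors $\psi_k\in D(H)$, with $k\to\infty$, has *sharp momentum* if $\|(H/k^2-1)\psi_k\|\to0$. For finite sequences this condition does not depend on $H$. No localization in $\alpha$ or in the volume is required.

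### B. Absence of boundary terms

We first show that
$$\langle FN\chi,\xi\rangle=\langle\chi,NF\xi\rangle\qquad\text{whenever }\chi,\ \xi,\ FN\chi,\ NF\xi\in\ell^2. \tag{4.1}$$
Let $c_L=(1-N/L)_+$. Then
$$\langle FN\chi,c_L\xi\rangle=\langle\chi,c_LNF\xi\rangle+\langle\chi,N[F,c_L]\xi\rangle.$$
The entries of $N[F,c_L]$ tend to zero as $L\to\infty$. They are bounded by $2|m-n|\,q_{m-n}$, as one sees by treating $m\le2L$ and $m>2L$ separately. Dominated convergence gives (4.1).

Now let $A=T_a$ with $a$ a trigonometric polynomial, and let $A_1=NAN^{-1}=A+[N,A]N^{-1}$. As an identity of matrices,
$$M:=NFA_1-AFN=[N,F]A_1+F[N,A_1]+F[N,A]+[F,A]N. \tag{4.2}$$
Hence $M$ is bounded, and it equals $T_{-i(f'a+2fa')}$ up to a compact operator.

Every $\psi\in D(H)$ satisfies $FN\psi=N^{-1}H\psi\in\ell^2$. By (4.2), $NFA_1\psi\in\ell^2$ as well. Using $AN^{-1}=N^{-1}A_1$ and (4.1), we obtain
$$\langle\chi,AN^{-1}H\psi\rangle-\langle H\chi,AN^{-1}\psi\rangle=-\langle\chi,M\psi\rangle\qquad\text{for all }\chi,\psi\in D(H). \tag{4.3}$$
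This commutator has no contribution from infinity, whichever extension is chosen.

### C. Quantum dynamics

Let $\Pi$ be the spectral projector of $h$ onto $|h/k-1|\le\eta_k$. By Chebyshev's inequality we can choose $\eta_k\to0$ so that $\|\Pi\psi_k-\psi_k\|\to0$. It therefore suffices to treat unit vectors $\psi$ in the range of $\Pi$, which the evolution preserves. All error terms below are uniform over such vectors.

**The constraint:** Put $W=k/N$. The matrix $N^{-1}FN$ equals $T_f$ plus a compact operator, so
$$\|N^{-1}H\psi\|^2=\langle H\psi,N^{-1}FN\psi\rangle\le Ck^2.$$
Since $H/k^2$ is close to the identity on the range of $\Pi$, this gives $\|W\Pi\|\le C$. In particular $\|N^{-1}\Pi\|\to0$, so any fixed compact operator is $o(1)$ on $\psi$. Similarly, the identity $W^2(H/k^2)\psi=N^{-1}FN\psi$ gives
$$\|W^2\Pi\|\le C,\qquad W^2\psi=T_f\psi+o(1). \tag{4.4}$$

For non-real $\lambda$, the resolvent $(W^2-\lambda)^{-1}$ is a uniformly continuous function of $N/k$. It therefore commutes with $S$ and $S^\dagger$, and hence with every $T_a$, up to $o(1)$ in norm. Then (4.4) gives $\psi=T_{f-\lambda}(W^2-\lambda)^{-1}\psi+o(1)$. We multiply by $T_{1/(f-\lambda)}$ and discard a compact term, which is allowed because the resolvent commutes with $N^{-1}$. The result is
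$$\mathcal F(W^2)\,\psi=T_{\mathcal F(f)}\,\psi+o(1) \tag{4.5}$$
for $\mathcal F(s)=(s-\lambda)^{-1}$. These functions span a dense subspace of $C_0(\mathbb R)$, so (4.5) holds on all of $C_0(\mathbb R)$.

Taking $\mathcal F$ supported on the negative axis shows that $\mu_\psi$ concentrates on the allowed arcs. Thus a continuous function on these arcs can be integrated against $\mu_\psi$, up to $o(1)$, using any continuous extension to the circle. The bound on $W^2\Pi$ lets us truncate the square root at large arguments, so (4.5) also gives
$$W\psi=T_{\sqrt{f_+}}\,\psi+o(1). \tag{4.6}$$

**Transport:** For a bounded operator $O$ on the range of $\Pi$, the identity $[O,H]=h[O,h]+[O,h]h$ implies
$$\big\|[O,H]-2k[O,h]\big\|\le2k\eta_k\,\big\|[O,h]\big\|. \tag{4.7}$$
Take $O=\Pi AW\Pi$. By (4.3), $[O,H]=-k\Pi M\Pi$, and hence $[O,h]=-\frac12\Pi M\Pi+o(1)$.

Let $\mu_t$ be the measure of $e^{ith}\psi$. We integrate the Heisenberg equation, using (4.6) and
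$$\frac{d}{dx}\big(a\sqrt f\big)=-fa'-\tfrac12f'a.$$
For $g=a\sqrt f$ we find, uniformly on bounded time intervals,
$$\int g\,d\mu_t-\int g\,d\mu_0=\int_0^tdt'\int\frac{dg}{dx}\,d\mu_{t'}+o(1). \tag{4.8}$$

Equation (4.8) extends to every $g$ that is $C^1$ in $x$ and vanishes at the ends of the arcs. Indeed, the zeros of $f$ are simple, so the end slopes $-f'a/2$ can be matched to those of $g$ by a choice of $a$. The difference $g-a\sqrt f$ is then a $C^1$ limit of functions supported inside the arcs. These have the form $\tilde a\sqrt f$ with $\tilde a\in C^1$, and $\tilde a$ can be approximated in $C^1$ by trigonometric polynomials.

**One allowed arc:** Suppose there is just one arc, $x\in[-X,X]$. By unitarity, (4.8) also holds for constants. It therefore holds for every $C^1$ function with $g(X)=g(-X)$, and in particular for $g=e^{i\pi mx/X}$. Solving (4.8) for these functions gives
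$$\int g\,d\mu_t=e^{i\pi mt/X}\int g\,d\mu_0+o(1).$$
Uniform approximation by trigonometric polynomials in $x$, together with (4.5), now yields the following conclusion.

*Let $F$ satisfy conditions 1–3, with $f$ positive on a single arc. Let $a$ be continuous on the circle and $p$ continuous on $[0,\infty]$, and suppose that $\mathcal A=a\,p(\sqrt f)$ takes the same value at both ends of the arc. Then, for every self-adjoint extension and every family with sharp momentum,*
$$\big\langle e^{ith}\psi_k,\;T_a\,p(k/N)\,e^{ith}\psi_k\big\rangle-\int\mathcal A(x+t)\,d\mu_{\psi_k}\longrightarrow0 \tag{4.9}$$
*uniformly on bounded time intervals, with $x+t$ taken modulo $2X$.*

The second term is independent of the extension. The observables covered include the density, for which $a$ is an affine function of $f$, and $\hat\theta$ with $K$ proportional to $k$.

**Several allowed arcs:** Conservation of probability no longer determines where an escaping trajectory returns. Appendix B proves the following converse, which parallels the deterministic gluings of [10].

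*Let $F=T_f$, with $f$ a trigonometric polynomial satisfying condition 2. For every pairing of the exit points of the allowed arcs with their entry points, there is a self-adjoint extension whose limiting dynamics is the classical flow glued by that pairing. Within this subclass, the limiting dynamics is therefore independent of the extension if and only if there is exactly one allowed arc.*

## V. Discussion

Equation (3.13) explains the robustness found in [4]. Up to exponentially small terms, the extension only fixes a phase acquired at infinite volume. The density and the compactified volume are averages over the Husimi distribution, from which this phase drops out. What remains is the exponentially small departure of the spectrum from equal spacing, which accumulates on the time scale in (3.20). For $k_o=400$, about half the peak momentum used in the figures of [4], $e^{2k_oY}$ already exceeds $10^{545}$.

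Section IV identifies the general property behind this behavior: the classical motion has only one way back from infinity. Analyticity is not necessary, since (4.9) holds for functions $f$ that are only finitely differentiable.

Analyticity is not sufficient either. The Thiemann regularization of the constraint [16], with a cosmological constant added, has
$$f=4\big[s-(1+\gamma^2)s^2-\Lambda/\Lambda_c\big],\qquad s=\sin^2b,$$
where $\gamma$ is the Barbero–Immirzi parameter. For $0<\Lambda/\Lambda_c<1/[4(1+\gamma^2)]$ there are two roots $0<s_-<s_+<1$ and two allowed arcs. The classical equation $\dot s^2=s(1-s)f$ has analytic solutions, and their continuation returns a universe that reached infinite volume at $s_-$ with that same value of $s$.

For the ordering $NT_fN$, one extension does exactly this, but another returns it at $s_+$. The matter density is proportional to $f$, and after the return it grows quadratically with a coefficient proportional to $s_\pm(1-s_\pm)$. The two coefficients differ, because $s_-+s_+=1/(1+\gamma^2)\neq1$. In this model the extension is thus visible within a single cycle.

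Our results have three limitations. The exponential estimates are proved for the factor ordering and lattice of [4]. The general result (4.9) gives no rate and applies to bounded time intervals. Finally, we have not treated the Wheeler–DeWitt theory, where $b$ is unbounded.

## Appendix A: Gaussian states

We prove (3.19). The unnormalized vector in (3.18) has squared norm comparable to $\Delta$. The terms with $k_j<k_\star/2$ contribute at most $C\Delta\,e^{-k_\star^2/4\Delta^2}$ to it, which gives the bound on $\varepsilon_\beta$.

Choose $k_c\in(k_\star/2-\pi/X,\ k_\star/2]$ midway between two consecutive $\kappa_j$, and drop the terms below $k_c$. By (3.12), we may replace the Husimi distribution by $|\Phi|^2$ at a relative cost $Ck_\star e^{-k_\star Y}$. By (3.6) and (3.8), up to an $L^2$ error $Ce^{-k_\star Y}$,
$$\Phi=\frac{i}{\sqrt X}\sum_{\kappa_j>k_c}\mathcal G(\kappa_j),\qquad \mathcal G(k)=\sqrt k\,\exp\Big[-\frac{(k-k_\star)^2}{2\Delta^2}-k(Y-y)-ik\xi\Big],$$
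where $\xi=x-x_\star$. The modulus of the sum is $2X$-periodic in $\xi$, so we may take $|\xi|\le X$.

Let $\Gamma_\pm$ run from $k_c$ to $k_c\pm iX\Delta^2$ and then horizontally to the right. The residue theorem gives the Abel–Plana type formula
$$\frac\pi X\sum_{\kappa_j>k_c}\mathcal G(\kappa_j)=\int_{k_c}^\infty\mathcal G\,dk-\sum_\pm\int_{\Gamma_\pm}\frac{\mathcal G(k)\,dk}{1+e^{\mp2iX(k-k_c)}}.$$
On these contours the integrand is bounded by
$$C|k|^{1/2}\exp\Big[-\frac{({\rm Re}\,k-k_\star)^2}{2\Delta^2}-\frac X2|{\rm Im}\,k|-k_c(Y-y)\Big].$$
The factor $e^{-k_c(Y-y)}$ has $L^2$ norm at most $Ck_\star^{-1/2}$. The vertical segments therefore contribute at most $Ce^{-k_\star^2/8\Delta^2}$ in $L^2$, and the horizontal ones at most $C\Delta^{3/2}e^{-X^2\Delta^2/2}$. Moving the lower limit of the first integral to $k_\star/2$ costs at most $Ce^{-k_\star^2/8\Delta^2}$.

The integral that remains does not depend on $\beta$. Dividing by the norm, which is comparable to $\sqrt\Delta$, we obtain (3.19).

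If $x_\star=0$, no periodic reduction of $\xi$ is needed, so the argument compares the functions $\Phi$ themselves. Since $r+s$ is exponentially small, it gives
$$\|\psi_\beta-\psi_{\beta'}\|\le C\Delta\,e^{-X^2\Delta^2/2}+o(1)$$
as $k_\star\to\infty$ at fixed $\Delta$.

## Appendix B: Extensions with several allowed arcs

Let $F=T_f$, where $f$ is a trigonometric polynomial with simple real zeros $\alpha_1,\dots,\alpha_{2d}$. Trajectories exit at the zeros with $f'>0$ and enter at those with $f'<0$.

For $\psi\in D(J^\dagger)$, the sequence $\nu=N\psi$ solves $T_f\nu=N^{-1}J^\dagger\psi\in\ell^1$. For large $n$ this is a recurrence with constant coefficients and a summable source. Its characteristic roots of modulus one are the simple roots $e^{-i\alpha_p}$. Exponentially growing solutions are excluded because $\nu_n=O(n)$. Variation of constants therefore gives
$$\nu_n=\sum_pc_p(\psi)\,e^{-in\alpha_p}+o(1).$$
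All values of the $c_p$ occur, since each sequence $e^{-in\alpha_p}/n$ lies in $D(J^\dagger)$.

Let $P_L$ project onto $n\le L$. The boundary form is the limit of $\langle N\chi,[P_L,T_f]N\psi\rangle$, which involves a bounded number of sites near $L$. The $o(1)$ terms thus drop out. For two different modes the expression is proportional to $e^{iL(\alpha_p-\alpha_q)}$ and must converge, so it vanishes. For equal modes it is $-\sum_llf_le^{il\alpha_p}=if'(\alpha_p)$. Hence
$$\langle\chi,J^\dagger\psi\rangle-\langle J^\dagger\chi,\psi\rangle=i\sum_pf'(\alpha_p)\,\overline{c_p(\chi)}\,c_p(\psi).$$
Given a pairing $p\mapsto\tilde p$ of exits with entries, the conditions
$$|f'(\alpha_{\tilde p})|^{1/2}\,c_{\tilde p}=|f'(\alpha_p)|^{1/2}\,c_p$$
define a maximal null subspace, and so a self-adjoint extension $H$.

Let $A=T_a$, with $a$ a trigonometric polynomial taking equal values at paired zeros. Since $[A,T_f]$ has finitely many nonzero entries,
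$$[A,NFN]=2\,T_{ia'}FN+\text{a bounded operator}.$$
Thus $A$ preserves $D(J^\dagger)$. It also preserves $D(H)$, because $c_p(A\psi)=a(\alpha_p)c_p(\psi)$.

On the range of $\Pi$ we have $FN\psi/k=W\psi+o(1)$. Equations (4.6) and (4.7), with $O=\Pi A\Pi$, then give (4.8) for $g=a$. Adding the functions that vanish at all end points, we obtain (4.8) for every $g$ that is $C^1$ in $x$ on each arc and takes equal values at paired ends.

The pairing joins the arcs into circles. Applying (4.8) to the Fourier modes of each circle, extended by zero to the others, shows that $\mu_t$ follows the glued flow.

It remains to exhibit initial states common to all extensions. Choose $\alpha_o$ with $f(\alpha_o)>0$, put $n_o=k/\sqrt{f(\alpha_o)}$, and let
$$(\psi_k)_n\propto e^{-in\alpha_o}\,\varphi\big((n-n_o)/\sqrt{n_o}\big),$$
with $\varphi$ a smooth bump function. These are finite sequences with $\|(J/k^2-1)\psi_k\|=O(k^{-1/2})$ and $\mu_{\psi_k}\to\delta_{\alpha_o}$. If $d\ge2$, two suitable pairings carry this same family onto different arcs after its first escape.
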